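\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\sech}{\mathop{\rm sech}\nolimits}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\begin{center}
{\bf\Large Exact particle creation by a naked singularity\\[3pt]
in (2+1) circular dust collapse}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
\noindent We calculate the quantum flux of a massless scalar field during the
homologous collapse of a 2+1 dust cloud to a naked singularity, keeping all
angular modes and without the geometric optics approximation. The density
profile is arbitrary and the cosmological constant is zero or negative.
Geometric optics had indicated that no particles are created. We find instead,
for zero cosmological constant, a power exactly equal to $\cC/u^2$, where $|u|$
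is the retarded time remaining before the Cauchy horizon. The constant $\cC$ is
given explicitly by the phase shifts of the cloud. Its $s$-wave part is positive
for every cloud, and the full sum is shown to be positive for slow collapse, for
light clouds, and for a discrete series of masses. The same constant governs the
stress tensor at the Cauchy horizon in every Hadamard state, on both the flat
and the AdS background.
\end{abstract}

\section{Introduction}

A collapsing body which forms a naked singularity exposes regions of unbounded
curvature to distant observers. One would like to know how much quantum
radiation these observers receive before the Cauchy horizon reaches them. The
question is well posed, because it involves only the predictable part of the
spacetime. It is hard to answer, because the modes of a field on a collapsing
background are seldom known.

The usual tools are therefore the geometric optics formula of Ford and Parker
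\cite{ford}, which needs only the map between ingoing and outgoing null rays,
and the stress tensor of a two dimensional reduction \cite{hiscock}. For
self-similar dust in 3+1 dimensions they give a power which grows as the inverse
square of the time left before the Cauchy horizon \cite{barve}. Miyamoto and
Harada \cite{miyamoto} extended this to general self-similar collapse. They
found that the power stays finite in the exceptional case where the redshift of
the rays does, and they stressed that the approximation needs justification.

More recent work has gone in several directions. Zahn \cite{zahn} obtained the
leading behaviour of the stress tensor on self-similar spacetimes in states which
share the self-similarity, and sketched, without proof, why it should hold in
other states. Toma\v{s}evi\'c and Wu \cite{tomasevic} and Wu \cite{wu} studied
backreaction on critical scalar collapse in 2+1 and 3+1 dimensions, within the
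$s$-wave sector. Spectra which include scattering have been found for marginally
naked Vaidya collapse \cite{hiscock,ghoshal}. For the Cauchy horizon inside a
stationary black hole more is known: there the leading divergence of the full
stress tensor has been proved to be independent of the state \cite{hwz,hintz}.
We know of no comparable result for a naked singularity formed in collapse.

In 2+1 dimensions the vacuum polarization around an eternal conical singularity
is well understood \cite{souradeep,casals}. The formation of such a singularity
from dust \cite{ross,gutti} was examined by Gutti and Singh \cite{gs}. Using the
Ford-Parker method, they concluded that it creates no particles, whether the
cosmological constant is zero or negative.

Here we show that this conclusion is reversed when the field is treated exactly.
We consider homologous clouds, whose initial velocity is proportional to the
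radius. Their density profile is arbitrary, and on the AdS background they
include every cloud released from rest. For the massless minimally coupled field
of \cite{gs}, in any Hadamard state, we show that
\begin{equation}
2\pi R\,\langle T_{uu}\rangle=\frac{\cC+o(1)}{u^2},\qquad
\cC=\sum_{m=-\infty}^{\infty}\cC_m ,
\label{main}
\end{equation}
as the Cauchy horizon $u=0$ is approached at a non-zero circumference $2\pi R$.
The contribution $\cC_m$ of angular momentum $m$ is given in Eqn.~(\ref{Cm}).
It is independent of the state, and $\cC_0>0$ for every cloud.

The paper is arranged as follows. Section 2 describes the classical solution. In
Section 3 we evaluate the Ford-Parker flux in closed form for an arbitrary
cloud, to have a precise point of comparison. Section 4 introduces the phase
shifts and bounds them, and Section 5 gives the exact modes. The flux is
calculated in Section 6, and its sign and size are studied in Section 7. In
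Section 8 the result is extended to all Hadamard states. We set $\hbar=1$.

\section{Dust collapse in (2+1) dimensions}

Let the cosmological constant be $-\Lambda\le0$. Formulas for $\Lambda=0$ are
understood as limits. A cloud with a regular center, initial density
$\rho_i(r)\ge0$ and initial velocity $c_1(r)$ has the metric \cite{gutti,gs}
\begin{equation}
ds^2=-dt^2+\frac{(\partial_rR)^2}{W^2}dr^2+R^2d\phi^2,\qquad
R=r\cos\sqrt\Lambda t+c_1(r)\frac{\sin\sqrt\Lambda t}{\sqrt\Lambda},
\label{dust}
\end{equation}
where
\begin{equation}
W(r)^2=\dot R^2+\Lambda R^2-M(r),\qquad
M(r)=2\kappa\int_0^r\rho_i(s)\,s\,ds-1 .
\label{W}
\end{equation}
At its boundary $r_b$ it is matched to
\begin{equation}
ds^2=-(\Lambda R^2-M)\,dU\,dV+R^2d\phi^2,\qquad
U,V=T\mp\int\frac{dR}{\Lambda R^2-M},
\label{btz}
\end{equation}
with $M=M(r_b)$. The naked case is $M=-\alpha^2$ with $0<\alpha<1$. The exterior
is then a cone of deficit angle $2\pi(1-\alpha)$, and $a=\sqrt{-M(r)}$ decreases
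from $1$ at the center to $\alpha$ at the boundary. We take $\rho_i$ to be
bounded. In Section 8 we also require it to be smooth, at the boundary as well
as inside.

Now let the collapse be homologous, $c_1\propto r$, with $c_1<0$ if $\Lambda=0$.
All shells reach the center together, and we shift this time to $t=0$. Then
$R=\ell(t)f$, with $\ell=\sin(\sqrt\Lambda|t|)/\sqrt\Lambda$ and
$f=\epsilon r/r_b$ for a constant $\epsilon>0$. The metric becomes
\begin{equation}
ds^2=-dt^2+\ell(t)^2\left(d\chi^2+f(\chi)^2d\phi^2\right),\qquad
\frac{df}{d\chi}=\sqrt{f^2+a^2},\quad f(0)=0 .
\label{hom}
\end{equation}
For $\Lambda=0$ the boundary falls with speed
$\epsilon/\sqrt{\alpha^2+\epsilon^2}$. For $\Lambda>0$ its largest radius is
$\epsilon/\sqrt\Lambda$. The form (\ref{hom}) continues into the vacuum, where
$a=\alpha$ and
\begin{equation}
f=\alpha\sinh x,\qquad x=\chi+d,\qquad
d=\int_0^\epsilon\left(\frac1{\sqrt{f^2+\alpha^2}}-\frac1{\sqrt{f^2+a^2}}\right)df>0 .
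\end{equation}
The boundary lies at $\sinh x_b=\epsilon/\alpha$. Define
\begin{equation}
\tau=\frac2{\sqrt\Lambda}\tan\frac{\sqrt\Lambda t}2,\qquad
u=\tau e^{x},\qquad v=\tau e^{-x}.
\label{uv}
\end{equation}
The exterior metric is then
\begin{equation}
ds^2=-\frac{du\,dv}{(1+\Lambda uv/4)^2}+R^2d\phi^2,\qquad
R=\frac{\alpha(v-u)}{2(1+\Lambda uv/4)} .
\label{ext}
\end{equation}
This is (\ref{btz}) with $u=(2/\sqrt\Lambda)\tan(\alpha\sqrt\Lambda U/2)$, and
likewise for $v$. For $\Lambda=0$, $u$ is the proper retarded time of a static
observer.

The singularity forms at $u=v=0$, and the Cauchy horizon is $u=0$, $v>0$. We call
$\mathcal P$ the region covered by (\ref{hom}), which consists of the cloud and
the exterior with $v<0$. We call $\mathcal E$ the region $u<0<v$, where we write
\begin{equation}
u=-\sigma e^{-\eta},\qquad v=\sigma e^{\eta}.
\end{equation}
By the \emph{cone} we mean the static spacetime in which (\ref{ext}) holds down
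to $R=0$. Its quantities carry an index $0$, except that on $\cC_m$ and
$\delta_m$ the index always gives the angular momentum.

\section{Null rays and the Ford-Parker flux}

In this section the cloud (\ref{dust}) need not be homologous. Let $V=G(U)$ be
the map defined by radial rays through the center. The Ford-Parker power per
mode is
\begin{equation}
P_{FP}=-\frac1{24\pi}\{G,U\},\qquad
\{G,U\}=\frac{G'''}{G'}-\frac32\left(\frac{G''}{G'}\right)^2 .
\end{equation}
(For the AdS background, \cite{gs} has an additional factor of two.) In terms of
the function $\tau(t)$ of (\ref{uv}), the interior rays obey
\begin{equation}
\frac{d\tau}{dr}=\pm\frac{1+c_1'\tau-\Lambda\tau^2/4}{W}.
\end{equation}
This is a Riccati equation. Hence the value of $\tau$ at which a ray leaves the
cloud is a M\"obius function of the value at which it entered.

On the boundary, matching gives $\dot U=1/(W+\dot R)$ and $\dot V=1/(W-\dot R)$.
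Put $h=W+\dot R$. From $\ddot R=-\Lambda R$ and (\ref{W}) we have
$\ddot h=\Lambda(W-h)$ and $\dot h^2=\Lambda(M+2Wh-h^2)$, so that
\begin{equation}
\{U,t\}=-\frac{\ddot h}h+\frac{\dot h^2}{2h^2}
=\frac\Lambda2+\frac{\Lambda M}2\dot U^2 .
\end{equation}
The same equation holds for $V$. Choose a function $E$ with
$\{E,U\}=-\Lambda M/2$. The chain rule gives
$\{E(U),t\}=\Lambda/2=\{\tau,t\}$, so $E(U)$ and $E(V)$ are M\"obius functions of
$\tau$ on the boundary. Therefore $E(G(U))$ is a M\"obius function of $E(U)$.
Equating their Schwarzian derivatives, we obtain
\begin{equation}
P_{FP}=\frac{\Lambda M}{48\pi}\left(1-G'^2\right)
\label{fp}
\end{equation}
for all density and velocity profiles.

For $\Lambda=0$ this vanishes, as found in \cite{gs}. For a black hole $G'\to0$
at late times, and it gives the Hawking flux. For a naked singularity in AdS,
$G'$ stays finite, since $W>|\dot R|$ and the ray equation is regular. The power
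is then bounded, although it need not vanish; the zero found in \cite{gs} comes
from linearizing $G$. For a homologous cloud the map is $v=e^{-2d}u$, and
$P_{FP}\to-\Lambda\alpha^2(1-e^{-4d})/48\pi$ at the Cauchy horizon. Thus geometric
optics predicts no divergence for any cloud with $M<0$.

\section{Phase shifts of the cloud}

From now on the cloud is homologous. With $\Phi=y\,e^{im\phi}/\sqrt{2\pi R}$, the
equation $\Box\Phi=0$ becomes
\begin{equation}
\left[(\tau\partial_\tau)^2+\tfrac34\Lambda\ell^2\right]y=-H_my,\qquad
H_m=-\partial_\chi^2+\frac{(\sqrt f)''}{\sqrt f}+\frac{m^2}{f^2}-\frac14 .
\label{wave}
\end{equation}
We denote the eigenvalue of $H_m$ by $\omega^2$, and use the abbreviations
\begin{equation}
p=i\omega,\quad \nu=|m|/\alpha,\quad q=\nu^2-\tfrac14,\quad
k^2=\omega^2+\tfrac14,\quad \lambda=1+|\omega|+\nu .
\end{equation}
The sign $\lesssim$ means an inequality up to a constant independent of $m$ and
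$\omega$. The letters $c,c'$ stand for positive constants of this kind, which may
change from line to line.

Outside the cloud $H_m=-\partial_x^2+q/\sinh^2x$. All the exterior modes can be
written in terms of one hypergeometric function,
\begin{equation}
j_p(w)=F\!\left(\tfrac12+\nu,\tfrac12-\nu;1+p;\frac w{1+w}\right),\qquad
wj_p''+(1+p)j_p'+\frac{q\,j_p}{(1+w)^2}=0 .
\label{j}
\end{equation}
Since $|(1+p)_n|\ge n!$, the $n$th coefficient of the series is at most
$[(\frac12+\nu)_n/n!]^2$ in modulus. Hence, wherever $|w|<|1+w|$,
\begin{equation}
|j_p(w)|\le\left(1-\left|\frac w{1+w}\right|^{1/2}\right)^{-1-2\nu}.
\label{series}
\end{equation}
The solution of $H_m\psi=\omega^2\psi$ which is regular at the center has, for
$x\ge x_b$, the form
\begin{equation}
\psi_p=e^{-px}j_p(-e^{-2x})+S\,e^{px}j_{-p}(-e^{-2x}),
\label{psi}
\end{equation}
with $|S|=1$ and $S(-\omega)=\overline{S(\omega)}$. On the cone the regular
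solution is proportional to $\sqrt{\sinh x}\,P^{-\nu}_{p-1/2}(\cosh x)$. We
define the phase shift $\delta=\delta_m(\omega)$ relative to it:
\begin{equation}
S=S_0\,e^{2i\delta},\qquad
S_0=\frac{\Gamma(p)\,\Gamma(\frac12+\nu-p)}{\Gamma(-p)\,\Gamma(\frac12+\nu+p)} .
\label{S0}
\end{equation}
It depends on the function $f$ alone. In the rest of this section $\omega>0$. We
fix the branch of $\delta$ by $\delta=-\omega\lim(x_n-x_n^0)$, where $x_n$ and
$x^0_n$ are the $n$th zeros of the two regular solutions.

We need two bounds on $\delta$. Put $\Psi=\psi/\sqrt f$ and
$z=-\int_\chi^\infty d\chi/f$. The radial equation becomes
\begin{equation}
\Psi_{zz}=(m^2-k^2f^2)\Psi .
\label{z}
\end{equation}
Since $|z|=\int_f^\infty df/(f\sqrt{f^2+a^2})$ and $\alpha\le a\le1$,
\begin{equation}
\frac1{\sinh|z|}\le f\le f_0=\frac\alpha{\sinh\alpha|z|}.
\label{sandwich}
\end{equation}
By Sturm's comparison theorem, the upper bound gives $x_n\ge x^0_n$, and so
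$\delta\le0$. The inequality is strict, because the Pr\"ufer angles of the two
solutions differ at the boundary and obey the same equation beyond it. The lower
bound in (\ref{sandwich}) describes a cone with $\alpha=1$. Its radial equation
is that of our cone, with $\nu$ replaced by $|m|\le\nu$ and with $x$ replaced by
a coordinate asymptotic to $x-\ln(1/\alpha)$. Two more applications of Sturm's
theorem give $x_n\le x_n^0+\ln(1/\alpha)+o(1)$. Thus, for every cloud and every
$m$,
\begin{equation}
-\omega\ln(1/\alpha)\le\delta_m(\omega)<0 .
\label{sturm}
\end{equation}
Together with (\ref{S0}), this gives $|S_0+1|,\,|S+1|\lesssim\lambda\omega$. The
same comparison shows that the regular solution at $\omega=0$ has no zero, since
$P^{-\nu}_{-1/2}$ has none. So $H_m$ has no bound states, and the $\psi_p$ with
$\omega>0$ form a complete set.

The second bound expresses the effect of the centrifugal barrier. Take $\psi$ and
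$\psi^0$ real, positive near the center, and of asymptotic amplitude $2$. Their
Wronskian $\psi^0\psi'-\psi^{0\prime}\psi$ at infinity is $-4\omega\sin\delta$,
so (\ref{z}) gives
\begin{equation}
\sin\delta=-\frac{k^2}{4\omega}\int(f_0^2-f^2)\,\Psi\Psi^0\,dz .
\label{sind}
\end{equation}
The integrand vanishes outside the cloud, and
\begin{equation}
\int(f_0^2-f^2)\,dz=\int_0^\epsilon
\left(\frac1{\sqrt{f^2+\alpha^2}}-\frac1{\sqrt{f^2+a^2}}\right)f\,df
\le\frac{\epsilon^2}{2\alpha}.
\label{area}
\end{equation}
Suppose that, for some $\beta\ge1$ and $x_1\ge2x_b$,
\begin{equation}
|m|\ge k\epsilon,\qquad
\frac q{\sinh^2x}-\omega^2\ge\frac{\beta^2-\frac14}{x^2}
\quad\mbox{for }x_b\le x\le x_1 .
\label{hyp}
\end{equation}
By (\ref{z}), $\Psi$ and $\Psi^0$ are positive and increasing up to the boundary.
Outside it, the quantity $\psi'^2+(\omega^2-q/\sinh^2x)\psi^2$ increases to
$4\omega^2$. Hence $\psi'\le2\omega$ at the turning point, and by convexity also
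at $x_1$. On the other hand, comparison with the solution of
$\varphi''=(\beta^2-\frac14)\varphi/x^2$ having $\varphi(x_b)=\psi(x_b)$ and
$\varphi'(x_b)=0$ gives
\[
\psi'(x_1)\ge\psi(x_b)\,\frac{\beta^2-\frac14}{2\beta x_1}
\left[\left(\frac{x_1}{x_b}\right)^{\frac12+\beta}
-\left(\frac{x_1}{x_b}\right)^{\frac12-\beta}\right].
\]
Therefore $\psi(x_b)\le8\omega x_1(x_b/x_1)^{\beta+1/2}$, and the same holds for
$\psi^0$. Inserting this in (\ref{sind}) and using $x_b\le\epsilon/\alpha$, we get
\begin{equation}
|\sin\delta|\le8\omega k^2(\epsilon/\alpha)^2\,x_1\,(x_b/x_1)^{2\beta}.
\label{barrier}
\end{equation}
If $\nu\ge L(1+\omega)$ with $L$ large enough, (\ref{hyp}) holds with $x_1=2x_b$
and $\beta=c\nu$. Using (\ref{sturm}) for the other modes, we conclude that
\begin{equation}
|\sin\delta|\lesssim\omega e^{-c\nu}\ \ \mbox{if }\nu\ge L(1+\omega),\qquad
\frac{|\sin\delta|}{\sinh\pi\omega}\lesssim e^{-c\lambda}\ \ \mbox{always}.
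\label{decay}
\end{equation}
The constants are uniform over all clouds with $\epsilon$ bounded above and
$\alpha$ bounded away from zero.

\section{Exact modes for the flat and AdS backgrounds}

We continue the modes across $v=0$ by Unruh's method \cite{unruh}. A similar
continuation between hyperbolic slicings is familiar from particle creation in
bubble nucleation \cite{yamamoto}. When $\Lambda>0$ we choose units in which
$\Lambda=4$, and let $K_p$ be the function (\ref{j}) with $\nu=1$. When
$\Lambda=0$ we put $K_p=1$. For real $\omega$ of either sign,
\begin{equation}
y_\omega=N(\omega)\,|\tau|^pK_p(\tau^2)\,\psi_p(\chi),\qquad
N(\omega)^2=\frac1{4\pi\omega(1-e^{-2\pi\omega})},
\label{yP}
\end{equation}
solves (\ref{wave}) in $\mathcal P$. It extends to the whole exterior as
\begin{equation}
y_\omega=N(\omega)K_p(uv)\left[(-v+i0)^pj_p(w)+S\,|u|^pj_{-p}(w)\right],
\qquad w=-v/u .
\label{yext}
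\end{equation}
In $\mathcal E$ we introduce $g(\eta)=e^{p\eta}j_p(e^{2\eta})$, which satisfies
\begin{equation}
g''+(\omega^2+q\sech^2\eta)\,g=0 .
\label{g}
\end{equation}
Since $N(-\omega)=e^{-\pi\omega}N(\omega)$, we have there, for $\omega>0$,
\begin{equation}
y_\omega=\sigma^pK_p(-\sigma^2)\,Z,\qquad
S\,y_{-\omega}=\sigma^{-p}K_{-p}(-\sigma^2)\,Z,\qquad
Z=N(\omega)\left(e^{-\pi\omega}g+S\,\bar g\right).
\label{yE}
\end{equation}

Consider first $\Lambda=0$. On $\mathcal I^-$ the term $|u|^p$ drops out of any
wave packet, leaving $N(\omega)(-v+i0)^p$. These functions, with
$\omega\in\mathbb R$, are the orthonormal Unruh basis of positive frequency in
$v$. No modes are missing. Indeed, data may be given on a surface of constant
$t$, which meets $\mathcal I^-$ at $v=0$, together with the part $v>0$ of
$\mathcal I^-$. The $\psi_p$ are complete on the first piece and the $v^p$ on the
second. Thus the modes $y_\omega$ define the in-vacuum. With $S$ replaced by
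$S_0$ they define the ground state of the cone.

On the AdS background we impose the reflecting condition $\Phi\to0$ at the
boundary $\sigma=1$. By (\ref{psi}) with $x=-\ln\sigma$, it selects
\begin{equation}
X(\sigma)=\sigma^pK_p(-\sigma^2)+\varrho\,\sigma^{-p}K_{-p}(-\sigma^2),\qquad
\varrho=S_0\big|_{\nu=1}.
\end{equation}
We therefore take the modes
\begin{equation}
Y_\omega=y_\omega+\varrho\,S\,y_{-\omega},\qquad\omega>0,
\label{Y}
\end{equation}
which equal $XZ$ in $\mathcal E$. In $\mathcal P$ they equal
$N\psi_p\,[\,|\tau|^pK_p+\varrho e^{-\pi\omega}|\tau|^{-p}K_{-p}]$. They are
orthonormal on the slice of time symmetry $t=-\pi/4$, because
$N^2(1-e^{-2\pi\omega})=1/4\pi\omega$, and with their conjugates they are complete
there. The bracket is proportional to $X(-i|\tau|)$, so it decays along
$t=-\pi/4-i\theta$ as $\theta\to\infty$, where $|\tau|$ is continued to $i$.
Hence the modes (\ref{Y}) define the Euclidean vacuum of that slice. For the cone
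this rotation gives the same conical hyperbolic space as the rotation of $T$. So
the replacement of $S$ by $S_0$ again gives the ground state of the cone.

In both cases we call the state just defined the vacuum, and denote its two-point
function by $\cW$. The two-point function $\cW_0$ of the cone is of Hadamard form
for $R>0$, being that of a ground state. Its stress tensor is static, is finite
for $R>0$, and carries no flux.

\section{Particle creation in the vacuum state}

The region $\mathcal E$ has the same metric in the collapse as in the cone. We
can therefore renormalize by subtracting $\cW_0$. In the product
$Z(\eta)\overline{Z(\tilde\eta)}$ only the cross terms depend on $S$, because
$|S|=1$. Marking the second point by a tilde, we find in $\mathcal E$
\begin{equation}
\cW-\cW_0=\sum_m\frac{e^{im(\phi-\tilde\phi)}}{2\pi\sqrt{R\tilde R}}
\int_0^\infty\frac{d\omega\;\Pi(\sigma,\tilde\sigma)}{4\pi\omega\sinh\pi\omega}\,
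\re\left[(S-S_0)\,\bar g(\eta)\,\bar g(\tilde\eta)\right].
\label{diff}
\end{equation}
Here $\Pi=(\sigma/\tilde\sigma)^p+(\tilde\sigma/\sigma)^p$ for $\Lambda=0$, and
$\Pi=X(\sigma)\overline{X(\tilde\sigma)}$ for AdS. It is real in both cases. In
the AdS case we only need $\sigma^2\le1/4$, where (\ref{series}) bounds $K_p$ and
its derivatives uniformly in $\omega$.

We first show that derivatives and limits may be taken under the sum and the
integral. Write $g=b_1+i\omega b_2$ with $b_1,b_2$ real. Each of these solutions
of (\ref{g}) obeys
\begin{equation}
|b'|+\omega|b|\lesssim\lambda^2,\qquad |b|\lesssim\lambda^2(1+|\eta|).
\label{b}
\end{equation}
For $m=0$ this is the standard Volterra estimate for a fixed, exponentially
decaying potential. For $m\neq0$ it follows from the hypergeometric series when
$\eta\le-\ln\lambda$. With $\Omega^2=\omega^2+q\sech^2\eta$, the series also gives
$b^2+b'^2/\Omega^2\lesssim\ln^2\lambda$ at $\eta=-\ln\lambda$. This quantity
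decreases for $\eta<0$, and $b'^2+\Omega^2b^2$ decreases for $\eta>0$, which
proves (\ref{b}).

Next, $S-S_0=2iS_0e^{i\delta}\sin\delta$ implies
$|\re(S-S_0)|\lesssim\lambda\omega|\sin\delta|$. Moreover
\[
\re\left[(S-S_0)\bar g(\eta)\bar g(\tilde\eta)\right]
=\re(S-S_0)\,(b_1\tilde b_1-\omega^2b_2\tilde b_2)
+\omega\im(S-S_0)\,(b_1\tilde b_2+b_2\tilde b_1).
\]
By (\ref{decay}), each product $\Pi\,b\,\tilde b$ therefore enters (\ref{diff})
with a coefficient $\lesssim e^{-c\lambda}$, also as $\omega\to0$. On compact
sets, derivatives only add powers of $\lambda$, so $\cW-\cW_0$ is smooth.
Finally, $\Pi$ is a sum of at most two products
$\Xi(\sigma)\Xi(\tilde\sigma)$ of real functions with $|\Xi|\lesssim1$ and
$|\sigma\Xi'|\lesssim\omega+\Lambda\sigma^2$. Since
$u\partial_u=\frac12(\sigma\partial_\sigma-\partial_\eta)$, Eqn.~(\ref{b}) gives
\begin{equation}
|u\partial_u(\Xi\,b)|\lesssim\lambda^2
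\label{dom}
\end{equation}
uniformly as $u\to0$ at fixed $v$. For $\Lambda=0$ this holds throughout
$\mathcal E$. When $u\partial_u$ acts on $R^{-1/2}$ it gives terms of order
$\eta e^{-2\eta}$, which disappear in the limit. Dominated convergence thus
applies as $\eta\to\infty$.

Because $g_{uu}=0$, the difference
$\langle T_{uu}\rangle-\langle T_{uu}\rangle_0$ is the coincidence limit of
$\partial_u\partial_{\tilde u}(\cW-\cW_0)$. The hypergeometric connection formula
gives, as $\eta\to\infty$,
\begin{equation}
\bar g\simeq Ae^{-p\eta}+Be^{p\eta},\qquad
A=\frac{\Gamma(1-p)\Gamma(-p)}{\Gamma(\frac12+\nu-p)\Gamma(\frac12-\nu-p)},\qquad
B=\frac{\cos\pi\nu}{\sin\pi p}.
\end{equation}
Hence
\begin{equation}
u\partial_u(\sigma^p\bar g)\simeq pA\,|u|^p,\qquad
u\partial_u(\sigma^{-p}\bar g)\simeq-pB\,|u|^{-p}.
\label{out}
\end{equation}
For $\Lambda=0$, the operator $u\tilde u\,\partial_u\partial_{\tilde u}$ therefore
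turns $\Pi\,\bar g(\eta)\bar g(\tilde\eta)$ into $2\omega^2AB$ at coincident
points. For AdS, $K_p\to1$ and we get the same term, together with terms
proportional to $|u|^{\pm2i\omega}$. Their amplitude in (\ref{diff}) is
integrable, since the bound (\ref{dom}) is uniform in $u$. They vanish as
$u\to0$ by the Riemann-Lebesgue lemma. The reflection formula for the gamma
function gives $S_0A=\cos\pi(\nu+p)/\sin\pi p$, so that
\[
(S-S_0)AB=-\frac{(e^{2i\delta}-1)\cos\pi\nu\,\cos\pi(\nu+i\omega)}{\sinh^2\pi\omega}.
\]
Taking the real part, we arrive at Eqn.~(\ref{main}) for the vacuum on either
background, with
\begin{equation}
\cC_m=\frac1{2\pi}\int_0^\infty\omega\,d\omega\left[
\frac{2\cos^2\pi\nu\,\cosh\pi\omega}{\sinh^3\pi\omega}\sin^2\delta_m
-\frac{\sin2\pi\nu}{2\sinh^2\pi\omega}\sin2\delta_m\right].
\label{Cm}
\end{equation}
By (\ref{decay}) the integrand is $\lesssim e^{-c\lambda}$, so the sum over $m$
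converges exponentially.

For $\Lambda=0$ the limit $\eta\to\infty$ also describes $v\to\infty$ at fixed
$u<0$, that is, $\mathcal I^+$. The radiated power is the limit of
$2\pi R\langle T_{uu}-T_{vv}\rangle$. The cone contributes nothing to this, and by
(\ref{b}) the $T_{vv}$ term from (\ref{diff}) is $O(\eta^2/v^2)$. Hence
\begin{equation}
P(u)=\frac{\cC}{u^2}\qquad\mbox{for all }u<0 .
\label{power}
\end{equation}
This result is exact. The Ford-Parker power (\ref{fp}) for the same spacetime is
zero.

\section{Sign and size of the flux}

For $m=0$ the second term of (\ref{Cm}) is absent, and
\begin{equation}
\cC_0=\frac1\pi\int_0^\infty
\frac{\omega\cosh\pi\omega}{\sinh^3\pi\omega}\sin^2\delta_0(\omega)\,d\omega>0 .
\label{C0}
\end{equation}
The inequality is strict for every cloud, since (\ref{sturm}) gives
$-\pi<\delta_0<0$ at small $\omega$. For $m\ne0$ the second term has no fixed
sign. We now show that the full sum $\cC$ is positive in three cases.

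\medskip\noindent{\it (i) $2/\alpha$ is an integer.}
Here $\sin2\pi\nu=0$ for all $m$. Hence $\cC\ge\cC_0>0$, for every profile and
every speed.

\medskip\noindent{\it (ii) Light clouds.}
Fix $\epsilon$ and the shape of $\rho_i$, and scale the density so that
$\alpha\to1$. If $\omega\ln(1/\alpha)\le\pi/2$, then $\sin2\delta\le0$ by
(\ref{sturm}). If $|m|(1/\alpha-1)\le1/2$, then $\sin2\pi\nu\ge0$. Modes which
satisfy both conditions contribute non-negatively to (\ref{Cm}). All others have
$\lambda\ge c/(1-\alpha)$, and by (\ref{decay}) their total contribution is
$O(e^{-c'/(1-\alpha)})$. Now take $m=0$, and $\omega$ in a fixed compact interval
of positive frequencies so small that $P_{p-1/2}(\cosh x)$ has no zero in the
cloud. There $\Psi\Psi^0\ge c$ for $\alpha$ near $1$, while (\ref{area}) is at
least $c(1-\alpha)$. By (\ref{sind}) these modes contribute at least
$c(1-\alpha)^2$. Thus $\cC>0$ for sufficiently light clouds of any given shape and
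speed.

\medskip\noindent{\it (iii) Slow collapse.}
Fix $a(r)$, with any mass, and let $\epsilon\to0$. On the AdS background this
describes a cloud which is small compared with the AdS radius. By (\ref{decay}),
frequencies $\omega>\epsilon^{-1/2}$ contribute less than any power of
$\epsilon$, so we discard them.

For $m\ne0$, choose $\vartheta$ with $\alpha<\vartheta<1$. Since
$\sinh^{-2}x\ge x^{-2}-1/3$, condition (\ref{hyp}) holds with
$\beta=\vartheta\nu$ and $x_1=c/(1+\omega)$, for a small $c$. Eqn.~(\ref{barrier})
gives $|\sin\delta|\lesssim\omega k^2\epsilon^2[c'(1+\omega)\epsilon]^{2\vartheta\nu}$,
and hence
\[
\sum_{m\neq0}|\cC_m|=O(\epsilon^{2+2\vartheta/\alpha})=o(\epsilon^4).
\]

For $m=0$ the normalized solution on the cone is
$\Psi^0=[(2\pi/\alpha)\,\omega\tanh\pi\omega]^{1/2}P_{p-1/2}(\cosh x)$. By
(\ref{z}), the regular solutions which equal $1$ at the center are
$1+O(k^2\epsilon^2)$ in the cloud, with $z$-derivatives $O(k^2\epsilon^2)$. At the
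boundary, the second Legendre function $Q_{p-1/2}$ is $O(|\ln\epsilon|)$ and its
$z$-derivative is $O(1)$. Matching shows that, outside the cloud, the regular
solution differs from $P_{p-1/2}$ by a combination of $P_{p-1/2}$ and $Q_{p-1/2}$
with coefficients $O(k^2\epsilon^2|\ln\epsilon|)=o(1)$. The asymptotic amplitude
of $Q_{p-1/2}$ is $\frac\pi2\tanh\pi\omega$ times that of $P_{p-1/2}$. It follows
that the normalized solutions obey $\Psi=\Psi^0(1+o(1))$ in the cloud, uniformly
in $\omega$. Then (\ref{sind}) and (\ref{area}) give
\begin{equation}
\sin\delta_0=-\frac{\pi I\epsilon^2}{2\alpha}\,k^2\tanh\pi\omega\;(1+o(1)),\qquad
I=\frac1{r_b^2}\int_0^{r_b}\left(\frac1\alpha-\frac1{a(r)}\right)r\,dr>0 .
\end{equation}
We insert this in (\ref{C0}) and use
\[
\int_0^\infty\frac{\omega k^4\,d\omega}{\sinh\pi\omega\cosh\pi\omega}
=\frac1{32}\int_0^\infty\frac{s(s^2+1)^2}{\sinh\pi s}\,ds=\frac3{128}.
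\]
The result is
\begin{equation}
\cC=\frac{3\pi I^2}{512\,\alpha^2}\,\epsilon^4\,(1+o(1)).
\label{slow}
\end{equation}
For the homogeneous cloud, $I=(1-\alpha)/[2\alpha(1+\alpha)]$. If $\Lambda=0$ and
its boundary falls with a small speed $v_b\simeq\epsilon/\alpha$, it radiates
\begin{equation}
P(u)\simeq\frac{3\pi}{2048}\left(\frac{1-\alpha}{1+\alpha}\right)^2
\frac{v_b^4}{u^2}.
\end{equation}

\section{Particle creation in an arbitrary Hadamard state}

Let the density now be smooth. Fix a circle $u=0$, $v=v_0>0$ on the Cauchy
horizon. Choose a spacelike disk $\Sigma$ which crosses the cloud before the
singularity forms and ends on a circle with $u=u_1<0$ and $v=v_1>v_0$. In the AdS
case take $|u_1|v_1<1/4$. The domain of dependence of $\Sigma$ contains the points
with $v=v_0$ and $u_1<u<0$, and their pasts meet $\Sigma$ in a fixed compact set.
We show that (\ref{main}) holds at $v=v_0$ for every state which is Hadamard near
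$\Sigma$. The strategy is that of Hollands, Wald and Zahn \cite{hwz}: one checks
that a reference state is Hadamard, and then reduces the dependence on the state
to a property of classical solutions.

We use the following facts. A quasifree state is Hadamard if and only if the wave
front set of the vector valued distribution $\Phi(x)|0\rangle$ is confined to the
half of the light cone which it occupies for a ground state \cite{radz,svw}. By
propagation of singularities, it is enough to check this at one point of each
null geodesic. The two-point functions of two Hadamard states differ by a smooth
solution of the wave equation in both arguments.

For null geodesics which meet $\mathcal E$, the vacuum satisfies the criterion
because $\cW-\cW_0$ is smooth there. In $\mathcal P$ the modes are superpositions
of $e^{i\omega\ln|\tau|}K_p\,\psi_p$, in which negative $\omega$ is exponentially
suppressed, and the derivatives of $K_p$ are bounded uniformly in $\omega$. The
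factor $N\sim1/|\omega|$ at low frequency is cancelled by $\psi_p=O(\omega)$. On
compact sets this last bound is summable over $m$, by the barrier estimate of
Section 4. Integration by parts in $\ln|\tau|$ and Parseval's identity for the
$\psi_p$ then show that a localized Fourier transform decays rapidly at
frequencies of the wrong sign. This covers the geodesics which meet $\mathcal P$.

There remain the generators of $v=0$. Near them, a mode differs from the
corresponding mode of the cone by
\begin{equation}
(S-S_0)\,j_{-p}(w)\left[N(\omega)\,|u|^pK_p
+\varrho\,N(-\omega)\,|u|^{-p}(-w+i0)^{-p}K_{-p}\right],
\label{scat}
\end{equation}
where the second term is present only for AdS. We claim that (\ref{scat}) is
holomorphic and $\lesssim e^{c\lambda|\im w|}$ in a half disk $|w|<w_0$,
$\im w<0$, which is independent of $m$ and $\omega$. The bracket is
$\lesssim N(\omega)$ there, and $N|S-S_0|$ is bounded. If $\nu\ge L(1+|\omega|)$,
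the claim follows from (\ref{series}) and (\ref{decay}) when $w_0$ is small.
Otherwise $q/(1+p)^2$ is bounded. Putting $j_p'/j_p=(1+p)\gamma$ in (\ref{j})
gives
\[
\gamma=-\frac{1+p}{w\partial_w+1+p}
\left[\frac q{(1+p)^2(1+w)^2}+w\gamma^2\right].
\]
The operator in front multiplies $w^n$ by a number of modulus at most one. For
small $w_0$ the right side is thus a contraction on a fixed ball of power series
in the norm $\sum|\gamma_n|w_0^n$. Hence $|j_p'/j_p|\lesssim1+|\omega|$ for
$|w|<w_0$. For real $w$, conservation of the Wronskian gives
$|j_p|^2\,[\omega+2w\im(j_p'/j_p)]=\omega$. After reducing $w_0$, this bounds
$|j_p|$ on the real segment for $|\omega|\ge1$, while for $|\omega|\le1$ the bound
on $j_p'/j_p$ does so directly. Integrating $j_p'/j_p$ away from the real axis
proves the claim.

Now localize (\ref{scat}) and take its Fourier transform in $(\ln|u|,w,\phi)$.
Consider frequencies in a narrow cone about the normal to $v=0$, of the wrong
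sign, with $w$-component of magnitude $\xi$. For modes with $c\lambda<\xi/2$ we
deform the $w$ integral into the lower half plane, using an almost analytic
extension of the cutoff. The result decays faster than any power of $\xi$. For
the other modes, integration by parts in $\ln|u|$ or $\phi$ gives decay faster
than any power of $\lambda$. The sum of squares over all modes therefore decays
rapidly in $\xi$. As the ground state of the cone satisfies the criterion, so does
the vacuum. The vacuum is thus Hadamard.

We turn to classical solutions. For a test function $F$ supported in a fixed
compact set near $\Sigma$, let $\Phi_F(x)=i[\Phi(x),\Phi(F)]$. Its coefficients in
the modes of Section 5 are square summable, with norm bounded by a $C^n$ norm of
$F$. The modes are eigenfunctions of $\partial_\phi$ and of the operator on the
left of (\ref{wave}). That operator is smooth across $v=0$, since
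$\tau\partial_\tau=u\partial_u+v\partial_v$ and $\ell^2$ is a smooth function of
$uv$. Moving these operators onto $F$, we see that the same bound holds, with a
larger $n$, after multiplying the coefficients by any power of $\lambda$.
Furthermore,
\[
Z=N\left[(S+e^{-\pi\omega})\,b_1-i\omega\,(S-e^{-\pi\omega})\,b_2\right],
\qquad|S+1|\lesssim\lambda\omega .
\]
By (\ref{dom}), $u\partial_u$ of each mode is then bounded by a power of
$\lambda$, uniformly as $u\to0$. By (\ref{out}) it approaches a combination of
$|u|^{\pm i\omega}$. Dominated convergence and the Riemann-Lebesgue lemma give, at
$v=v_0$,
\begin{equation}
|u\partial_u\Phi_F|\lesssim\|F\|_{C^n},\qquad
\lim_{u\to0}u\partial_u\Phi_F=0 .
\label{classical}
\end{equation}

Let $\cW'$ be the two-point function of any state which is Hadamard near
$\Sigma$. Then $\cW'-\cW$ is a smooth solution in both arguments. At the points of
interest it is generated by a smooth source of compact support near
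$\Sigma\times\Sigma$. Expanding this source in a Fourier series, we can write
\[
\cW'-\cW=\sum_i\Phi_{F_i}(x)\,\Phi_{\tilde F_i}(\tilde x),\qquad
\sum_i\|F_i\|_{C^n}\|\tilde F_i\|_{C^n}<\infty .
\]
By (\ref{classical}), this difference contributes $o(u^{-2})$ to
$\langle T_{uu}\rangle$. Hence Eqn.~(\ref{main}), with the coefficients
(\ref{Cm}), holds in every Hadamard state. Since $\Sigma$ is compact, it does not
depend on the boundary condition at AdS infinity either.

The argument applies equally when the two points have different angles. Averaging
$\partial_u\partial_{\tilde u}(\cW'-\cW_0)$ over both angles selects $m=0$, and
gives $(\cC_0+o(1))/(2\pi Ru^2)$. If $\cW'$ had a Hadamard extension to a
neighborhood of the circle, this average would be bounded. In view of (\ref{C0}),
no Hadamard state has a Hadamard extension across the Cauchy horizon. This holds
for every smooth homologous cloud, whatever the value of the sum $\cC$.

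\section{Concluding remarks}

The formation of a naked singularity in 2+1 homologous dust collapse does create
particles, and the flux follows the inverse square law known from self-similar
collapse in 3+1 dimensions. Eqn.~(\ref{Cm}) shows why geometric optics misses it.
The integral is cut off at $\omega$ of order one, that is, at wavelengths
comparable to the time left before the singularity forms. Such waves are scattered
off the radial rays. The redshift along the rays is the constant $e^{2d}$, so in
2+1 dimensions a finite redshift does not ensure a finite flux. It would be
interesting to re-examine the exceptional 3+1 solutions of \cite{miyamoto} in this
light.

By (\ref{power}), the energy emitted up to the time $u$ is $\cC/|u|$. For $\cC$ of
order one or less, this is at most of Planck order until one Planck time before
the Cauchy horizon. The situation is therefore the one found in 3+1 dimensions
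\cite{harada}: the semiclassical approximation fails before much energy has been
radiated, and the final stage requires quantum gravity.

Three questions remain open. We have proved that the full sum $\cC$ is positive
only in the cases of Section 7, and for other clouds it might be negative or
vanish. For non-homologous clouds the wave equation does not separate in the way
used here, and we have only the geometric optics result (\ref{fp}). Finally, we
have kept the background fixed. Eqn.~(\ref{main}) provides a state independent
source with which to ask whether the horizon found around the eternal cone
\cite{casals} actually forms during collapse.

\end{document}
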